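# The sharp-stratification limit for ideal fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the sharp-stratification limit for the inhomogeneous incompressible Euler equations, in any dimension and without diffusion or surface tension. Given analytic data of arbitrary size for the two-fluid interface problem, we construct smooth Euler flows whose density changes across a layer of width $O(\varepsilon)$. Their lifespan is bounded below independently of $\varepsilon$, and they converge to the two-fluid flow at rate $O(\varepsilon)$. The estimates are also uniform in the density ratio and the aspect ratio, so water waves and two-layer shallow-water flows are limits of smooth Euler flows as well. These limits follow from a well-posedness theorem for flows that are analytic along the surfaces of constant density and merely bounded across them. The main step is a pressure estimate that survives when the density of one fluid tends to zero.

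## 1. Introduction

We study thin density transitions in an ideal incompressible fluid. Let $\Omega:=\mathbb T^d\times(0,1)$, with $d\ge1$ and $\mathbb T:=\mathbb R/2\pi\mathbb Z$. The density $\rho$, the velocity $u=(v,w)$ and the pressure $P$ satisfy

$$
\begin{aligned}
&\partial_t\rho+u\cdot\nabla_{x,z}\rho=0, && \rho(\partial_tv+u\cdot\nabla_{x,z}v)+\nabla P=0,\\
&\operatorname{div}v+\partial_zw=0, && \mu\rho(\partial_tw+u\cdot\nabla_{x,z}w)+\partial_zP+g\rho=0,
\end{aligned}\tag{1.1}
$$

with $w=0$ on the walls $z=0,1$. Here $\nabla$ and $\operatorname{div}$ act on the horizontal variable $x$, the constant $g\in\mathbb R$ is gravity, and $\mu\in(0,1]$ is the squared aspect ratio. The usual equations correspond to $\mu=1$.

The density often varies only inside a thin layer, such as the oceanic pycnocline. One then replaces the layer by an interface $z=\zeta(t,x)$ between a fluid of density $1$ in $\Omega_-=\{z<\zeta\}$ and a fluid of density $\delta$ in $\Omega_+=\{z>\zeta\}$. After dividing each pressure by its density, this model reads

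$$
\begin{cases}
\partial_tv_\pm+u_\pm\cdot\nabla_{x,z}v_\pm+\nabla P_\pm=0,\quad \operatorname{div}v_\pm+\partial_zw_\pm=0&\text{in }\Omega_\pm,\\
\mu(\partial_tw_\pm+u_\pm\cdot\nabla_{x,z}w_\pm)+\partial_zP_\pm+g=0&\text{in }\Omega_\pm,\\
\partial_t\zeta+v_\pm\cdot\nabla\zeta=w_\pm,\quad P_-=\delta P_+&\text{on }z=\zeta,
\end{cases}\tag{1.2}
$$

with $w_\pm=0$ on the walls. It makes sense for all $(\delta,\mu)\in[0,1]^2$. For $\delta,\mu>0$ it is the two-fluid Euler system, and $g<0$ gives the Rayleigh–Taylor configuration. For $\delta=0$ the lower fluid solves the water-wave equations. For $\mu=0$ the system contains the two-layer shallow-water equations.

The *sharp-stratification limit* is the problem of deriving (1.2) from (1.1) as the thickness $\varepsilon$ of the layer tends to zero. To our knowledge it has remained open for the nonlinear initial value problem; see Fradin [13] for a recent account.

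The first obstacle is the lifespan. The local theory for (1.1) [2, 7] gives an existence time that tends to zero with $\varepsilon$. Moreover, the density gradient creates shear across the layer even when there is none initially, which triggers the Kelvin–Helmholtz instability. The two-fluid system is accordingly ill posed in Sobolev spaces [9, 15], while it is locally well posed for analytic data by a theorem of Sulem and Sulem [20]. Analytic interfaces are therefore the natural setting.

Earlier results concern steady waves, linear equations, or regularized models. James [14] justified the limit for travelling waves, and Chen and Walsh [5] proved that steady waves depend continuously on the density. The linear theory is discussed in [8, 13]. The closest nonlinear evolution result is due to Adim, Bianchini and Duchêne [1], who treat the hydrostatic equations with an added thickness diffusivity. The passage from two fluids to one has been carried out in the presence of surface tension [6, 17, 19], starting from an interface that is already sharp. The shallow-water limit for analytic water waves is classical [16].

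More is known for constant density. Thin vortex layers converge to analytic vortex sheets in two dimensions [3, 4, 10], and Enciso, Fernández and Meyer [11] recently proved this in three dimensions. We take our starting point from their work. They foliate the layer by material surfaces, treat the spacing of the leaves as an unknown, and apply a Cauchy–Kovalevskaya theorem with analyticity only along the leaves. We do the same with the surfaces of constant density. These isopycnal coordinates are classical (see [12]), and the idea of comparing layered and continuous flows in them, in an integral norm across the leaves, appears in [1].

The estimates of [11] rest on the transport of vorticity and on the Biot–Savart kernel. With variable density, vorticity is produced by the pressure, which solves an elliptic equation with coefficient $1/\rho$. This coefficient has no uniform regularity as $\varepsilon\to0$ and no uniform bound as $\delta\to0$. Our main new ingredient is an estimate for the acceleration that is uniform in both limits.

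By *analytic data* for (1.2) we mean a real-analytic function $\zeta^0:\mathbb T^d\to(0,1)$ and divergence-free fields $u_\pm^0$, real-analytic on $\overline{\Omega_\pm}$, that are tangent to the walls and have equal normal components on the interface. They need not be small or irrotational.

**Theorem 1.1.** *Fix analytic data. There are $T,C,\varepsilon_0>0$ with the following properties.*

*For every $(\delta_0,\mu_0)\in[0,1]^2$, system (1.2) with parameters $(\delta_0,\mu_0)$ has a classical solution $(\zeta,u_\pm)$ on $[0,T]$ with these data. It agrees with any analytic solution having the same data.*

*For all $\varepsilon\in(0,\varepsilon_0]$ and $(\delta,\mu)\in(0,1]^2$, there are a solution $(\rho_\varepsilon,u_\varepsilon)\in C^\infty([0,T]\times\overline\Omega)$ of (1.1) and a material graph $z=\zeta_\varepsilon(t,x)$ such that*

$$\rho_\varepsilon=1\ \text{ for }z\le\zeta_\varepsilon,\qquad \rho_\varepsilon=\delta\ \text{ for }z\ge\zeta_\varepsilon+C\varepsilon,$$

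*and, for all $t\in[0,T]$,*

$$\|\zeta_\varepsilon-\zeta\|_{C^1(\mathbb T^d)}+\|\rho_\varepsilon-\rho\|_{L^1(\Omega)}+\|u_\varepsilon-u\|_{L^1(\Omega)}\le C\big(\varepsilon+|\delta-\delta_0|+|\mu-\mu_0|\big).$$

*Here $(\rho,u)$ equals $(1,u_-)$ in $\Omega_-$ and $(\delta_0,u_+)$ in $\Omega_+$.*

No relation between $\varepsilon$, $\delta$ and $\mu$ is required. For fixed $\delta=\delta_0\in(0,1)$, the order $\varepsilon$ is already attained at $t=0$. The result is local in time and concerns graphs. When $\delta$ is bounded below, any smooth monotone density profile may be used. When $\delta\to0$, we need the density to decay no faster than a power inside the layer, and we do not know whether this condition can be removed.

Section 2 states the general well-posedness theorem behind Theorem 1.1. Section 3 relates the Euler equations to an effective system on the leaves, which is solved in Section 4. The required estimates are proved in Sections 5 and 6. Section 7 specializes to a single interface and proves Theorem 1.1.

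## 2. Isopycnal setup and main result

We describe the fluid by material graphs $z=\eta(t,x,r)$, labelled by $r\in(0,1)$, on which the density has the value $\varrho(r)$. Let $h=\partial_r\eta$ be the spacing of the leaves and $V(t,x,r)$ the horizontal velocity on them. Set

$$\eta=\int_0^rh\,dr',\qquad D:=\partial_t+V\cdot\nabla,\qquad E:=g+\mu D^2\eta.$$

As we check in Section 3, equations (1.1) become

$$
\begin{cases}
\partial_th+\operatorname{div}(hV)=0,\qquad \displaystyle\int_0^1h\,dr=1,\\[2mm]
DV+E\nabla\eta+\alpha(r)\nabla q+\displaystyle\int_r^1k(r,r')\nabla(hE)(r')\,dr'=0.
\end{cases}\tag{2.1}
$$

The unknown $q=q(t,x)$ is a rescaled pressure on the upper wall, normalized to have zero mean. The coefficients are

$$\alpha(r)=\frac{\varrho_{\rm top}}{\varrho(r)},\qquad k(r,r')=\frac{\varrho(r')}{\varrho(r)},\qquad \varrho_{\rm top}:=4\int_{3/4}^1\varrho\,dr.\tag{2.2}$$

Only first time derivatives of $h$ and $V$ occur, because

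$$D^2\eta=\partial_t^2\eta+2V\cdot\nabla\partial_t\eta+V\otimes V:\nabla^2\eta+DV\cdot\nabla\eta,\qquad \partial_t^2\eta=-\operatorname{div}\int_0^r\partial_t(hV)\,dr'.\tag{2.3}$$

To include the limiting models, we also consider (2.1) with arbitrary bounded coefficients $\mathbf c=(\alpha,k,\mu)$, where $\mu\in[0,1]$. Their distance is

$$|\mathbf c-\tilde{\mathbf c}|:=\|\alpha-\tilde\alpha\|_{L^1(0,1)}+\|k-\tilde k\|_{L^1(\{0<r<r'<1\})}+|\mu-\tilde\mu|.$$

Let $\mathbb T^d_\sigma$ be the complex strip $|\operatorname{Im}x|<\sigma$. For $p\in\{1,\infty\}$, let $\mathcal X^p_\sigma$ be the space of measurable functions $f(x,r)$, holomorphic in $x\in\mathbb T^d_\sigma$, with finite norm

$$\|f\|_{\mathcal X_\sigma^p}:=\Big\|\sup_{x\in\mathbb T_\sigma^d}|f(x,\cdot)|\Big\|_{L^p(0,1)}.$$

**Definition 2.1.** A *solution of size $(M,\sigma)$* is a solution $(h,V,q)$ of (2.1), real for real $x$, such that $(h,V)$ is $C^1$ and $q$ is continuous in time with values in $\mathcal X^1_\sigma$, and

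$$\sup_t\|(h,V,\partial_th,\partial_tV,q)\|_{\mathcal X^\infty_\sigma}\le M,\qquad h\ge1/M\ \text{ for real }x.$$

We write $\mathcal A(M,\sigma_0)$ for the set of real initial data with

$$\|(h^0,V^0)\|_{\mathcal X^\infty_{\sigma_0}}\le M,\qquad h^0\ge\frac1M,\qquad\int_0^1h^0\,dr=1,\qquad\operatorname{div}\int_0^1h^0V^0\,dr=0.$$

We next describe the densities. For $\Lambda\ge1$ and $\varepsilon\in(0,\frac14]$, let $\mathcal R(\Lambda,\varepsilon)$ consist of the measurable $\varrho$ such that $\Lambda^{-1}\varrho_*\le\varrho\le\Lambda\varrho_*$ for some $\varrho_*:(0,1)\to(0,1]$ with the following properties.

1. *Monotonicity:* $\varrho_*$ is nonincreasing.
2. *Thin transition:* $\varrho_*=1$ on $(0,\frac12)$, and $\varrho_*$ is constant on $[\frac12+\varepsilon,1)$.
3. *Power-type decay:* $\varrho_*$ is locally Lipschitz on $(\frac12,1)$, with $(r-\frac12)|\varrho_*'|\le\Lambda\varrho_*$.

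For such densities,

$$0<\alpha\le\Lambda^2,\qquad 0<k(r,r')\le\Lambda^2\ \text{ for }r<r',\qquad\alpha\ge\Lambda^{-2}\ \text{ on }(\tfrac34,1).\tag{2.4}$$

**Remark 2.2.** The choice $\varrho_*\equiv1$ shows that the class contains every measurable $\varrho$ with values in $[\Lambda^{-1},\Lambda]$, monotone or not. It also contains the step from $1$ to $\delta$ for every $\delta\in(0,1]$. Smooth versions of this step are given in Section 7.

**Theorem 2.3.** *Given $d,g,M,\sigma_0,\Lambda$, there are $\varepsilon_0,\sigma,T,C>0$ such that the following holds for all $\mu\in(0,1]$, $\varrho\in\mathcal R(\Lambda,\varepsilon_0)$ and $(h^0,V^0)\in\mathcal A(M,\sigma_0)$.*

**(i)** *System (2.1)–(2.2) has a solution of size $(C,\sigma)$ on $[0,T]$ with these data, unique among solutions in the sense of Definition 2.1. It defines a bounded weak solution of (1.1).*

**(ii)** *Any two of these solutions, with possibly different densities, aspect ratios and data, satisfy*

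$$\sup_{t\le T}\big\|(h,V,\partial_th,\partial_tV,q)-(\tilde h,\tilde V,\partial_t\tilde h,\partial_t\tilde V,\tilde q)\big\|_{\mathcal X^1_\sigma}\le C\big\|(h^0-\tilde h^0,V^0-\tilde V^0)\big\|_{\mathcal X^1_{\sigma_0}}+C|\mathbf c-\tilde{\mathbf c}|.$$

**(iii)** *If $\varrho\in C^\infty([0,1])$ and all $r$-derivatives of the data lie in $\mathcal X^\infty_{\sigma_0}$, then $(\rho,u)\in C^\infty([0,T]\times\overline\Omega)$.*

For densities in $[\Lambda^{-1},\Lambda]$, part (ii) gives Lipschitz dependence on $\varrho\in L^1(0,1)$. It therefore covers any number of thin layers. It also covers the opposite limit, in which many homogeneous layers approximate a continuous stratification.

### 2.1. Sketch of the proof

Since the leaves are material, the transport terms contain no $r$-derivative. We write (2.1) as a first-order system in $x$, in which the pressure acts as a projection onto divergence-free fields. Nishida's theorem applies once this projection is bounded without loss of $x$-derivatives.

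The energy identity bounds the projection only in $L^2(\varrho\,dx\,dr)$, which gives no control of the light fluid as $\delta\to0$. To remove the weight, we localize at horizontal frequency $\lambda$. Within distance $O(1/\lambda)$ of the heavy fluid, a reflection argument and Gronwall's inequality in $r$ carry the estimate upwards. Farther away, the density varies slowly on the scale $1/\lambda$, and a weighted energy identity takes over.

Bounds in $L^\infty_r$ then follow from the equations at the cost of one $x$-derivative. We build this cost into the norm by working in $L^2_rH^s_x\cap L^\infty_rH^{s-1}_x$. Differences of solutions are measured in the sum space $L^1_rH^1_x+L^2_rL^2_x$, which yields the rate $\varepsilon$.

Unless stated otherwise, the constants in $\lesssim$ depend only on $d,g,M,\sigma_0,\Lambda$.

## 3. From stratified Euler to an effective system and back

**Lemma 3.1.** *Let $(h,V,q)$ solve (2.1)–(2.2). Define $\rho,v,w,P$ at the point $(t,x,\eta(t,x,r))$ to be*

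$$\varrho,\qquad V,\qquad D\eta,\qquad \mathsf P:=\varrho_{\rm top}\,q+\int_r^1\varrho hE\,dr',$$

*respectively. Then $(\rho,u,P)$ is a bounded weak solution of (1.1).*

*Proof.* The map $(x,r)\mapsto(x,\eta)$ is bi-Lipschitz from $\Omega$ onto itself, with Jacobian $h$. For $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$ we have

$$(\partial_t\varphi+u\cdot\nabla_{x,z}\varphi)(t,x,\eta)=D[\varphi(t,x,\eta)].$$

If $f(t,x,r)$ is bounded together with its $(t,x)$-derivatives, the first equation in (2.1) gives

$$\iiint f\,D[\varphi(t,x,\eta)]\,h\,dx\,dr\,dt=-\iiint(Df)\,\varphi(t,x,\eta)\,h\,dx\,dr\,dt.$$

In Eulerian variables, this says that $\partial_tf+\operatorname{div}_{x,z}(fu)=Df$, with no flux through the walls. The choices $f=1$ and $f=\varrho$ give incompressibility, the boundary condition and the density equation.

By the chain rule, $\partial_zP=-\varrho E$ and $\nabla P=\nabla\mathsf P+\varrho E\nabla\eta$. Hence $f=\varrho D\eta$ gives the vertical momentum equation. The choice $f=\varrho V$ gives the horizontal one, by (2.1). ∎

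For smooth flows with material leaves, this computation can be read backwards and yields (2.1).

We now pass to a first-order system. Put $\kappa:=\sqrt\mu\in(0,1]$ and

$$U=(h,Z,m,N):=\big(h,\ \kappa\nabla\eta,\ hV,\ \kappa\partial_t\eta\big).\tag{3.1}$$

Vectors in $\mathbb C^{d+1}$ are written $b=(b',b_n)$, and $\nabla_\kappa p:=(\nabla p,\kappa^{-1}\partial_rp)$. The first line of (2.1) implies that $(m,N)$ belongs to

$$\mathcal D:=\Big\{b\in L^2(\Omega):\ b_n=-\kappa\operatorname{div}\int_0^rb'\,dr',\quad\operatorname{div}\int_0^1b'\,dr=0\Big\}.$$

This space is the orthogonal complement of the closed subspace $\nabla_\kappa H^1(\Omega)$ of $L^2(\Omega)$. With $V=m/h$, define

$$\mathsf M(U):=\begin{pmatrix}h^{-1}(I+Z\otimes Z)&Z\\Z^{\rm T}&h\end{pmatrix},\qquad Q(U):=\begin{pmatrix}\operatorname{div}(m\otimes V)\\2V\cdot\nabla N+V\otimes V:\nabla Z\end{pmatrix},$$

$$G(h):=g\int_0^r\nabla h\,dr'+g\int_r^1k(r,r')\nabla h(r')\,dr',\qquad F(U):=-\mathsf M(U)Q(U)-(G(h),0).$$

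For real $U$ with $h>0$, the matrix $\mathsf M$ is positive definite, since

$$\mathsf Mb\cdot\bar b=h^{-1}|b'|^2+h\,|b_n+Z\cdot b'/h|^2.$$

More generally, let $\mathsf M(x,r)$ be a bounded complex matrix with uniformly positive definite Hermitian part. By the Lax–Milgram lemma on $\mathcal D$, for each $F\in L^2(\Omega)$ there is a unique $b$ such that

$$b\in\mathcal D,\qquad\varrho\,(\mathsf Mb-F)=-\nabla_\kappa p\quad\text{for some }p\in H^1(\Omega).\tag{3.2}$$

We write $b=\mathcal S[\mathsf M]F$.

**Lemma 3.2.** *Let $(h,V)$ have the regularity of Definition 2.1 and satisfy the first line of (2.1). Let $R$ be bounded. The second line of (2.1), with coefficients (2.2) and right-hand side $R$, holds for some $q$ if and only if*

$$\partial_t(m,N)=\mathcal S[\mathsf M(U)]\big(F(U)+(R,0)\big).$$

*In that case,*

$$\Big(\int_{3/4}^1\alpha\,dr\Big)\nabla q=\int_{3/4}^1\Big(R-DV-E\nabla\eta-\int_r^1k\nabla(hE)\,dr'\Big)dr.\tag{3.3}$$

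*Proof.* Put $A=DV$, $B=\kappa D^2\eta$ and $b=\partial_t(m,N)\in\mathcal D$. The continuity equation and (2.3) give $b+Q=(hA,\,B-Z\cdot A)$. Therefore

$$\mathsf Mb-F(U)=(A+BZ+G,\ hB).$$

Set $\mathsf P=p+g\int_r^1\varrho h\,dr'$. Equation (3.2), with $F=F(U)+(R,0)$, becomes

$$DV+E\nabla\eta+\varrho^{-1}\nabla\mathsf P=R,\qquad\partial_r\mathsf P=-\varrho hE.$$

The second identity says exactly that $\mathsf P=\varrho_{\rm top}q+\int_r^1\varrho hE\,dr'$ for some $q(t,x)$. The first is then the required equation. Integrating it over $(\frac34,1)$ gives (3.3). ∎

The effective system is thus

$$\partial_tU=\mathcal F(U):=\big(-\operatorname{div}m,\ \nabla N,\ \mathcal S[\mathsf M(U)]F(U)\big).\tag{3.4}$$

The next lemma recovers regularity across the leaves, on a time interval that does not depend on the size of the $r$-derivatives. Write

$$\Pi:=\alpha\nabla q+\int_r^1k\nabla(hE)\,dr'.$$

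**Lemma 3.3.** *Let $(h,V,q)$ be a solution of size $(M',\sigma')$ on $[0,T]$, with coefficients bounded by $M'$. Let $I\subset(0,1)$ be an open interval. Assume that*

$$\partial_r(\varrho\Pi)=-\varrho\nabla(hE)\quad\text{on }I\tag{3.5}$$

*for some positive $\varrho\in C^\infty(\bar I)$, and that all $r$-derivatives of the initial data are bounded on $\mathbb T^d_{\sigma'}\times I$. If $T\le T_*(d,g,M',\sigma')$, then*

$$(h,V)\in C^1\big([0,T];C^\infty(\mathbb T^d\times\bar I)\big),$$

*with bounds depending only on $d,g,M',\sigma',\varrho$ and the data.*

*Proof.* By (2.3), the momentum equation can be solved for $DV$:

$$DV=-(I+\mu\nabla\eta\otimes\nabla\eta)^{-1}\Big[\Pi+\big(g+\mu\partial_t^2\eta+2\mu V\cdot\nabla\partial_t\eta+\mu V\otimes V:\nabla^2\eta\big)\nabla\eta\Big].$$

Thus $f=(h,V)$ satisfies a system without $r$-derivatives,

$$\partial_tf=\Phi(f,\nabla f,\Xi),\qquad\Xi:=(\nabla\eta,\nabla^2\eta,\nabla\partial_t\eta,\partial_t^2\eta,\Pi).\tag{3.6}$$

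Here $\Phi$ is a polynomial divided by $1+\mu\nabla\eta\cdot\nabla\eta$. Choose $\sigma_*\le\min(1,\sigma'/2)$ so that this denominator has modulus at least $\frac12$ on $\mathbb T^d_{\sigma_*}$. On the values taken there, the Lipschitz constant and the first derivatives of $\Phi$ are bounded by some $C_*=C_*(d,g,M',\sigma')\ge1$. Let $\gamma$ be a large dimensional multiple of $C_*$, and set $T_*=\sigma_*/(4\gamma)$.

Call a function *$j$-regular* if its $r$-derivatives up to order $j$ are bounded on $\{|\operatorname{Im}x|+\gamma t<\sigma\}\times I$ for every $\sigma<\sigma_*$. This property is preserved by products and $x$-derivatives. We show by induction that $f$ and $\partial_tf$ are $j$-regular for all $j$. The case $j=0$ holds by assumption.

Suppose the claim holds for $j$. Then $\Xi$ is $(j+1)$-regular, by (3.5) and the identities

$$\partial_r\eta=h,\qquad\partial_r\partial_t\eta=\partial_th,\qquad\partial_r\partial_t^2\eta=-\operatorname{div}\partial_t(hV).$$

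Let $f_\theta$ be the difference quotient in $r$, with step $\theta$, of $\partial_r^jf$. On each of the regions above,

$$|\partial_tf_\theta|\le C_*(|f_\theta|+|\nabla f_\theta|)+C_{j,\sigma},$$

uniformly in $\theta$. For $j=0$ this is the Lipschitz bound for $\Phi$. For $j\ge1$, differentiate (3.6) $j$ times in $r$. The result is linear in $\partial_r^jf$ and $\nabla\partial_r^jf$, with first derivatives of $\Phi$ as coefficients. These coefficients and all remaining terms are Lipschitz in $r$ by the induction hypothesis, which gives the inequality.

Lemmas A.1 and A.2 now bound $f_\theta$ uniformly in $\theta$ on every smaller region. So $f$ is $(j+1)$-regular, and by (3.6) so is $\partial_tf$. Continuity in time of all derivatives follows by interpolation with continuity in $\mathcal X^1_{\sigma'}$. ∎

## 4. Local existence for the effective system and proof of Theorem 2.3

We use the following autonomous form of the abstract Cauchy–Kovalevskaya theorem.

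**Theorem 4.1** (Nishida [18]). *Let $(Y_\sigma)_{0<\sigma\le\sigma_1}$ be Banach spaces with $Y_\sigma\subset Y_{\sigma'}$ and $\|\cdot\|_{Y_{\sigma'}}\le\|\cdot\|_{Y_\sigma}$ for $\sigma'<\sigma$. Let $U^0\in Y_{\sigma_1}$. Suppose that, for all $\sigma'<\sigma\le\sigma_1$, the map $\mathcal F$ sends the ball $\|U-U^0\|_{Y_\sigma}<R_1$ into $Y_{\sigma'}$ and satisfies there*

$$\|\mathcal F(U)\|_{Y_{\sigma'}}\le\frac C{\sigma-\sigma'},\qquad\|\mathcal F(U)-\mathcal F(\tilde U)\|_{Y_{\sigma'}}\le\frac{C\|U-\tilde U\|_{Y_\sigma}}{\sigma-\sigma'}.\tag{4.1}$$

*Then there is $a>0$, depending only on $C,R_1,\sigma_1$, such that $\partial_tU=\mathcal F(U)$, $U(0)=U^0$, has a unique solution that, for each $\sigma<\sigma_1$, is $C^1$ on $|t|<a(\sigma_1-\sigma)$ with values in this ball of $Y_\sigma$.*

Write $L^pH^j:=L^p((0,1);H^j(\mathbb T^d))$. Fix an integer $s>\frac d2+2$ and set

$$\mathcal B^j:=L^2H^j\cap L^\infty H^{j-1}.$$

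Let $Y_\sigma$ be the space of $U\in\mathcal B^s$ for which $y\mapsto U(\cdot+y,\cdot)$ extends from $\mathbb R^d$ to a bounded holomorphic map of $\{|\operatorname{Im}y|<\sigma\}$ into $\mathcal B^s$. Its norm is

$$\|U\|_{Y_\sigma}:=\sup_{|\beta|<\sigma}\|U(\cdot+i\beta)\|_{\mathcal B^s}.$$

For differences of solutions we use the norms

$$\|f\|_{\mathcal N}:=\inf_{f=f_1+f_2}\big(\|f_1\|_{L^1H^1}+\|f_2\|_{L^2(\Omega)}\big),\qquad\|f\|_{\mathcal N_\sigma}:=\sup_{|\beta|<\sigma}\|f(\cdot+i\beta)\|_{\mathcal N}.$$

Note that $\|f\|_{L^1L^2}\le\|f\|_{\mathcal N}\le\|f\|_{L^1H^1}$. Multiplication by a bounded function with bounded $x$-gradient is bounded for $\|\cdot\|_{\mathcal N}$.

The datum for (3.4) is

$$U^0=\Big(h^0,\ \kappa\nabla\!\int_0^rh^0\,dr',\ h^0V^0,\ -\kappa\operatorname{div}\!\int_0^rh^0V^0\,dr'\Big).$$

By Lemma A.1, there is $M_1\lesssim1$ with $\|U^0\|_{Y_{\sigma_0/2}}+\|U^0\|_{L^\infty(\Omega)}\le M_1-1$. Let $\mathcal K$ be the compact set of real vectors $(h,Z,m,N)$ of length at most $M_1$ with $h\ge1/M$. Choose $R_0\le1/(2M)$ so that the Hermitian part of $\mathsf M$ is uniformly positive definite on the complex $R_0$-neighborhood of $\mathcal K$. Define the translation-invariant open set

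$$\mathcal O:=\big\{U\in\mathcal B^s:\ \|U\|_{\mathcal B^s}<M_1,\ \|\operatorname{dist}(U,\mathcal K)\|_{L^\infty(\Omega)}<R_0\big\}.$$

There is $L\lesssim1$ such that $\mathsf M=\mathsf M(U)$ satisfies, for all $U\in\mathcal O$,

$$\operatorname{Re}(\mathsf Mb\cdot\bar b)\ge L^{-1}|b|^2\quad(b\in\mathbb C^{d+1}),\qquad\|\mathsf M\|_{L^\infty}+\|\nabla\mathsf M\|_{L^\infty}\le L.\tag{4.2}$$

The next two propositions are proved in Sections 5 and 6.

**Proposition 4.2.** *There are $\varepsilon_0,C>0$, depending only on $d,L,\Lambda$, such that*

$$\|\mathcal S[\mathsf M]F\|_{L^2(\Omega)}\le C\|F\|_{L^2(\Omega)}$$

*for all $\mathsf M$ satisfying (4.2), all $\varrho\in\mathcal R(\Lambda,\varepsilon_0)$ and all $\kappa\in(0,1]$.*

**Proposition 4.3.** *Let $\varrho\in\mathcal R(\Lambda,\varepsilon_0)$ and $\kappa\in(0,1]$.*

*(a) The map $\mathcal F:\mathcal O\cap\mathcal B^{s+1}\to\mathcal B^s$ is holomorphic, and $\|\mathcal F(U)\|_{\mathcal B^s}\lesssim1+\|U\|_{\mathcal B^{s+1}}$.*

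*(b) For $U\in\mathcal O$ and $F\in L^2(\Omega)$, we have $\|\mathcal S[\mathsf M(U)]F\|_{\mathcal N}\lesssim\|F\|_{\mathcal N}$.*

### 4.1. Proof of Theorem 2.3

*Existence.* We have $|U^0(x+i\beta,r)-U^0(x,r)|\lesssim|\beta|$ for $|\beta|<\sigma_0/2$. We can therefore choose uniform constants $\sigma_1,R_1\in(0,1)$ with the following property. If $\sigma\le\sigma_1$ and $\|U-U^0\|_{Y_\sigma}<2R_1$, then every translate $U(\cdot+y)$ with $|\operatorname{Im}y|<\sigma$ lies in $\mathcal O$.

These translates depend holomorphically on $y$ in $\mathcal B^{s+1}$, since $y$-derivatives are $x$-derivatives. Also, $\mathcal F$ commutes with real translations. Hence $y\mapsto\mathcal F(U(\cdot+y))$ is the holomorphic extension of the translates of $\mathcal F(U)$. Proposition 4.3(a) and Lemma A.1 give the first bound in (4.1) on the complex ball of radius $2R_1$.

For the second bound, let $U$ lie in the ball of radius $R_1$ and let $W\in Y_\sigma$. For $|\operatorname{Im}y|<\sigma'$, the map

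$$\tau\mapsto\mathcal F\big((U+\tau W)(\cdot+y)\big)\in\mathcal B^s$$

is holomorphic and $O(1/(\sigma-\sigma'))$ on the disk $|\tau|<R_1/\|W\|_{Y_\sigma}$. Its derivative at $0$ is thus $O(\|W\|_{Y_\sigma}/(\sigma-\sigma'))$. Integrating along segments gives the Lipschitz bound.

Since $\mathcal F$ preserves real functions, Theorem 4.1 yields a real solution $U\in C^1([0,T];Y_{\sigma_1/2})$ of (3.4), with $T$ uniform. It stays in the ball of radius $R_1$, so $h\ge1/(2M)$ and $\|\partial_tU\|_{Y_{\sigma_1/4}}\lesssim1$.

Both $(m,N)(0)$ and $\partial_t(m,N)$ lie in $\mathcal D$, so $(m,N)(t)\in\mathcal D$. Consequently $\eta=\int_0^rh\,dr'$ satisfies

$$\kappa\partial_t\eta=N,\qquad\eta|_{r=1}=1,\qquad\partial_t(Z-\kappa\nabla\eta)=0.$$

Thus (3.1) and the first line of (2.1) hold. Lemma 3.2 provides $q$, and (3.3) and (2.4) bound it on a smaller strip. We obtain a solution of uniform size $(C,\sigma)$, with $\sigma\le\sigma_1/4$. It is a weak solution of (1.1) by Lemma 3.1.

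The remaining assertions rest on the following comparison.

**Lemma 4.4.** *Let $(h,V,q)$ be the solution just constructed. Let $(\tilde h,\tilde V,\tilde q)$ be any solution of size $(M',\sigma')$ on $[t_0,t_1]\subset[0,T]$, with $\sigma'\le\sigma$ and coefficients $\tilde{\mathbf c}$ bounded by $M'$. Put*

$$e:=\|(h-\tilde h,V-\tilde V)(t_0)\|_{\mathcal X^1_{\sigma'}}+|\mathbf c-\tilde{\mathbf c}|.$$

*There are $T',\sigma'',C'>0$, depending only on $M',\sigma'$ and the fixed parameters, such that for $t_0\le t\le\min(t_1,t_0+T')$,*

$$\big\|(h,V,\partial_th,\partial_tV,q)-(\tilde h,\tilde V,\partial_t\tilde h,\partial_t\tilde V,\tilde q)\big\|_{\mathcal X^1_{\sigma''}}\le C'e.$$

*Proof.* Constants may depend on $M'$ and $\sigma'$. Insert $(\tilde h,\tilde V,\tilde q)$ into (2.1) with the coefficients $\mathbf c$. By (2.3), the functions multiplying the differences of the coefficients are bounded in $\mathcal X^\infty_{\sigma'/2}$. The second line therefore holds with a bounded residual $R$ satisfying

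$$\|R\|_{\mathcal X^1_{\sigma'/2}}\lesssim|\mathbf c-\tilde{\mathbf c}|.$$

Define $\tilde U$ by (3.1), using the same $\kappa=\sqrt\mu$ as for $U$. Put $b=\partial_t(m,N)$ and $\tilde b=\partial_t(\tilde m,\tilde N)$. Choose $\sigma_2\le\sigma'/4$ so that $|\tilde h|\ge1/(2M')$ on $\mathbb T^d_{\sigma_2}$.

By Lemma 3.2, both $b$ and $\tilde b$ satisfy equations of the form (3.2) with the same $\varrho$. The pressures are holomorphic in $x$, so these equations persist on each slice $\operatorname{Im}x=\beta$ with $|\beta|<\sigma_2$. Subtracting them gives

$$b-\tilde b=\mathcal S[\mathsf M(U)]\Big(F(U)-F(\tilde U)-\big(\mathsf M(U)-\mathsf M(\tilde U)\big)\tilde b-(R,0)\Big).$$

Apart from $R$ and $G(h-\tilde h)$, the argument is a linear combination of $U-\tilde U$ and $\nabla(U-\tilde U)$. Its coefficients are bounded together with their $x$-gradients. Moreover, (2.4) gives

$$\|G(h-\tilde h)\|_{L^2(\Omega)}\lesssim\|\nabla(h-\tilde h)\|_{L^1L^2}.$$

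Proposition 4.3(b), the first two components of (3.4), and Lemma A.1 now yield

$$\|\partial_t(U-\tilde U)\|_{\mathcal N_{\sigma_3}}\lesssim\frac{\|U-\tilde U\|_{\mathcal N_{\sigma_4}}}{\sigma_4-\sigma_3}+e\qquad(\sigma_3<\sigma_4\le\sigma_2).\tag{4.3}$$

Also $\|(U-\tilde U)(t_0)\|_{\mathcal N_{\sigma_2}}\lesssim e$. By Lemma A.2, $\|U-\tilde U\|_{\mathcal N_{\sigma_2/2}}\lesssim e$ on a time interval of uniform length. Estimate (4.3) then bounds the time derivative. Lemma A.1 converts both bounds to $\mathcal X^1$ on a smaller strip, and (3.3) gives the bound for $q-\tilde q$. ∎

*Uniqueness and part (ii).* By Lemma 4.4 with $e=0$, a solution that agrees with ours up to time $t_0$ agrees with it slightly longer. This proves uniqueness. Part (ii) is Lemma 4.4 with $t_0=0$, after decreasing $T$ and $\sigma$.

*Part (iii).* The coefficients (2.2) satisfy (3.5) on $(0,1)$. After a further uniform decrease of $T$, Lemma 3.3 gives $(\rho,u)\in C^1([0,T];C^\infty(\overline\Omega))$. The pressure solves the Neumann problem

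$$\operatorname{div}(\rho^{-1}\nabla P)+\mu^{-1}\partial_z(\rho^{-1}\partial_zP)=-\operatorname{div}_{x,z}(u\cdot\nabla_{x,z}u),\qquad\partial_zP=-g\rho\ \text{ on }z=0,1.$$

So if $(\rho,u)$ is $C^j$ in time with values in $C^\infty(\overline\Omega)$, then so is $\nabla_{x,z}P$. By (1.1), $(\rho,u)$ is then $C^{j+1}$ in time. This completes the proof of Theorem 2.3. ∎

## 5. Pressure estimates

In this section we prove Proposition 4.2. We write $\|f\|$ for the $L^2(\Omega)$ norm and $|f(r)|_2$ for the $L^2(\mathbb T^d)$ norm on a leaf. Constants depend only on $d,L,\Lambda$.

Throughout, $\varrho\in\mathcal R(\Lambda,\varepsilon)$, the matrix $\mathsf M$ satisfies (4.2), and $(b,p,F)$ satisfies (3.2). We denote the blocks of $\mathsf M$ by $\mathsf M_{ij}$. By (4.2), the $d\times d$ block $\mathsf M_{11}$ has a bounded inverse, so the first $d$ rows of (3.2) give

$$b'=\mathsf M_{11}^{-1}\big(F'-\mathsf M_{12}b_n-\varrho^{-1}\nabla p\big).\tag{5.1}$$

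### 5.1. Preliminary lemmas

**Lemma 5.1.** *Let $y(r):=\int_0^r|b|_2^2\,dr'$ and $r_1\in[\frac12,\frac34]$. Then*

$$\int_{r_1}^1\varrho|b|_2^2\,dr\lesssim\varrho_*(r_1)\big(\|F\|^2+y(r_1)\big).\tag{5.2}$$

*If the horizontal Fourier supports of $b$ and $p$ lie in $\{\kappa|\xi|\le\lambda\}$, with $\lambda\ge1$, then also*

$$y(r_1)\lesssim e^{C\lambda(r_1-1/2)}\|F\|^2.\tag{5.3}$$

*Proof.* We reflect $b$ across the leaf $r_1$. Let $c=r_1/(1-r_1)\in[1,3]$. For $r\in(r_1,1)$, put $r^*=c(1-r)\in(0,r_1)$ and

$$b^\sharp(r):=\big(-c\,b'(r^*),\ b_n(r^*)\big).$$

Then $\kappa\operatorname{div}(b^\sharp)'+\partial_rb_n^\sharp=0$. The component $b_n^\sharp$ equals $b_n$ at $r=r_1$ and vanishes at $r=1$. Hence $(b-b^\sharp)\mathbf 1_{r>r_1}\in\mathcal D$. Testing (3.2) with this field and using (4.2), we get

$$\int_{r_1}^1\varrho|b|_2^2\,dr\lesssim\int_{r_1}^1\varrho\big(|F|_2^2+|b^\sharp|_2^2\big)\,dr.$$

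Since $\varrho\le\Lambda\varrho_*(r_1)$ on $(r_1,1)$, this proves (5.2). The same bound on $\varrho$, together with (3.2) and (5.2), gives

$$\int_{r_1}^1|\nabla_\kappa p|_2^2\,dr\lesssim\varrho_*(r_1)^2\big(\|F\|^2+y(r_1)\big).$$

Now assume the frequency restriction. Then $|\partial_r\nabla p|_2\le\lambda|\nabla_\kappa p|_2$ and $|\partial_rb_n|_2\le\lambda|b'|_2$. We estimate $\nabla p(r_1)$ from the region above the leaf, and $b_n(r_1)$ from the region below it:

$$|\nabla p(r_1)|_2^2\le\int_{r_1}^1\Big(4|\nabla p|_2^2+2|\nabla p|_2|\partial_r\nabla p|_2\Big)dr\lesssim\lambda\varrho_*(r_1)^2\big(\|F\|^2+y(r_1)\big),$$

$$|b_n(r_1)|_2^2\le2\lambda\int_0^{r_1}|b_n|_2|b'|_2\,dr\le\lambda\,y(r_1).$$

The factor $\varrho_*(r_1)^2$ compensates for the division by $\varrho$ in (5.1). Hence, almost everywhere on $(\frac12,\frac34)$,

$$y'(r)=|b(r)|_2^2\lesssim\lambda\big(y(r)+\|F\|^2\big)+|F(r)|_2^2.$$

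Finally, testing (3.2) with $b$ gives $\int_0^1\varrho|b|_2^2\,dr\lesssim\|F\|^2$, so $y(\frac12)\lesssim\|F\|^2$. Gronwall's inequality yields (5.3). ∎

**Lemma 5.2.** *There is $\varepsilon_1=\varepsilon_1(d,L,\Lambda)>0$ such that the following holds for $\varepsilon\le\varepsilon_1$. Suppose that the Fourier supports of $b$ and $p$ both lie in*

$$\{\kappa|\xi|\le2/\varepsilon\},\qquad\text{or both lie in}\qquad\{\lambda/4\le\kappa|\xi|\le\lambda\}\ \text{ with }\lambda\ge1/\varepsilon.$$

*Then $\|b\|\lesssim\|F\|$.*

*Proof.* In the first case take $r_1=\frac12+\varepsilon$. By (5.3), $y(r_1)\lesssim\|F\|^2$. Since $\varrho_*$ is constant on $[r_1,1)$, estimate (5.2) bounds the rest of $\|b\|^2$.

In the second case, let $K\ge1$ be a constant to be chosen. Let $\chi$ vanish on $(-\infty,1]$, equal $1$ on $[2,\infty)$, and be affine in between. The weight

$$\omega(r):=\frac{\chi\big(\lambda(r-\frac12)/K\big)}{\varrho_*(r)}$$

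is Lipschitz. It satisfies $0\le\varrho\omega\lesssim1$, and $\varrho\omega\gtrsim1$ for $r\ge\frac12+2K/\lambda$. By the power-type decay of $\varrho_*$,

$$\varrho|\omega'|\lesssim\lambda/K.$$

Since $b$ is orthogonal to $\nabla_\kappa(\omega p)$, equation (3.2) gives

$$\int_\Omega\omega\varrho\,(\mathsf Mb-F)\cdot\bar b=\kappa^{-1}\int_\Omega\omega'p\,\bar b_n.$$

The lower bound on the frequencies implies

$$\kappa^{-1}|p|_2\le4\lambda^{-1}|\nabla p|_2\lesssim\lambda^{-1}\varrho\,\big(|b|_2+|F|_2\big).$$

Taking real parts, we obtain

$$\int_{1/2+2K/\lambda}^1|b|_2^2\,dr\le C\|F\|\|b\|+\frac CK\|b\|^2,$$

with $C\ge1$ independent of $K$. Fix $K=2C$ and $\varepsilon_1=1/(8K)$. Then $2K/\lambda\le\frac14$, so (5.3) gives $y(\frac12+2K/\lambda)\lesssim\|F\|^2$. Adding the two estimates and absorbing the terms in $\|b\|$ proves the lemma. ∎

### 5.2. Proof of Proposition 4.2

Let $\psi_0$ be a smooth cutoff on $\mathbb R^d$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\ge1$ put $\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$. Let $\Delta_j$ be the horizontal Fourier multiplier with symbol $\psi_j(\varepsilon\kappa\xi)$.

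These operators preserve $\mathcal D$ and commute with $\varrho$. Hence $(\Delta_jb,\Delta_jp)$ satisfies (3.2) with source

$$F_j=\Delta_jF+[\mathsf M,\Delta_j]b.$$

Lemma 5.2 applies for every $j$, since it places no frequency restriction on the source.

The convolution kernel of $\Delta_j$ on $\mathbb R^d$ has first absolute moment $O(\varepsilon\kappa2^{-j})$, and $\mathsf M$ is Lipschitz in $x$. So $\|[\mathsf M,\Delta_j]b\|\lesssim\varepsilon2^{-j}\|b\|$. Therefore

$$\|b\|^2\lesssim\sum_j\|\Delta_jb\|^2\lesssim\sum_j\|F_j\|^2\lesssim\|F\|^2+\varepsilon^2\|b\|^2.$$

The constants do not depend on $\varepsilon$, so the last term is absorbed when $\varepsilon=\varepsilon_0$ is small enough. ∎

## 6. Proof of Proposition 4.3

*Part (a).* Let $U\in\mathcal O\cap\mathcal B^{s+1}$ and $\mathsf M=\mathsf M(U)$. The Moser inequalities, applied on each leaf, show that $\mathcal B^j$ is an algebra for $j\ge s-1$. They also give

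$$\|\mathsf M\|_{L^\infty H^{s-1}}+\|\mathsf M_{11}^{-1}\|_{L^\infty H^{s-1}}\lesssim1,\qquad\|\mathsf M\|_{L^\infty H^s}\lesssim1+\|U\|_{\mathcal B^{s+1}}.\tag{6.1}$$

The vector $\mathsf MQ$ is linear in $\nabla U$, with coefficients polynomial in $U$ and $1/h$. By (2.4), $\|G(h)\|_{L^\infty H^j}\lesssim\|h\|_{L^2H^{j+1}}$. Consequently

$$\|F(U)\|_{\mathcal B^{s-1}}\lesssim1,\qquad\|F(U)\|_{\mathcal B^s}\lesssim\|U\|_{\mathcal B^{s+1}}.\tag{6.2}$$

We claim that, for every $F\in\mathcal B^s$, the field $b=\mathcal S[\mathsf M]F$ satisfies

$$\|b\|_{\mathcal B^s}\lesssim\|F\|_{\mathcal B^s}+\|\mathsf M\|_{L^\infty H^s}\|F\|_{L^2H^{s-1}}.\tag{6.3}$$

Let $\nu$ be a horizontal multi-index of length $j$, with $1\le j\le s$. Differentiating (3.2), which is justified inductively by difference quotients, gives

$$\partial^\nu b=\mathcal S[\mathsf M]\big(\partial^\nu F-[\partial^\nu,\mathsf M]b\big).$$

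Since $s-2>d/2$, the Sobolev product rule on each leaf yields

$$\|[\partial^\nu,\mathsf M]b\|_{L^2(\Omega)}\lesssim\|\mathsf M\|_{L^\infty H^{\max(j,s-1)}}\|b\|_{L^2H^{j-1}}.$$

By Proposition 4.2 and induction, $\|b\|_{L^2H^j}\lesssim\|F\|_{L^2H^j}$ for $j\le s-1$. The case $j=s$ then bounds $\|b\|_{L^2H^s}$ by the right-hand side of (6.3). By the tame product estimate, $a:=\mathsf Mb-F$ obeys the same bound in $L^2H^s$.

It remains to bound $b$ in $L^\infty H^{s-1}$. The definition of $\mathcal D$ gives $\|b_n\|_{L^\infty H^{s-1}}\lesssim\|b\|_{L^2H^s}$. For the pressure, we have $\nabla p=-\varrho a'$ and $\partial_r\nabla p=-\kappa\varrho\nabla a_n$. Comparing $\nabla p(r)$ with its average over $(\frac34,1)$, we find

$$\|\nabla p(r)\|_{H^{s-1}}\lesssim\int_{\min(r,3/4)}^1\varrho\,\|a\|_{H^s}\,dr'\lesssim\varrho(r)\|a\|_{L^2H^s}.$$

Now (5.1) bounds $b'$ in $L^\infty H^{s-1}$, and (6.3) follows. Combining (6.1)–(6.3) gives the estimate for $\mathcal F$.

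The maps $U\mapsto\mathsf M(U)\in L^\infty H^s$ and $U\mapsto F(U)\in\mathcal B^s$ are holomorphic on $\mathcal O\cap\mathcal B^{s+1}$. Indeed, they are built from bounded linear maps, products and inversion of $h$. For $\mathsf H$ small in $L^\infty H^s$,

$$\mathcal S[\mathsf M+\mathsf H]=(I+\mathcal S[\mathsf M]\mathsf H)^{-1}\mathcal S[\mathsf M]$$

is a convergent power series of operators on $\mathcal B^s$. Thus $\mathcal F$ is holomorphic.

*Part (b).* By Proposition 4.2, it suffices to prove

$$\|\mathcal S[\mathsf M]F\|_{\mathcal N}\lesssim\|F\|_{L^1H^1}\qquad\text{for }F\in L^2(\Omega)\cap L^1H^1.$$

We first solve the equation leaf by leaf. Put

$$c:=\mathsf M_{11}^{-1}F',\qquad f:=F_n-\mathsf M_{21}c,\qquad\langle c\rangle:=\int_0^1c\,dr.$$

Then $F=\mathsf M(c,0)+(0,f)$ and $\|(c,f)\|_{L^1H^1}\lesssim\|F\|_{L^1H^1}$. Define

$$b^1:=\Big(c-\langle c\rangle,\ -\kappa\operatorname{div}\int_0^r(c-\langle c\rangle)\,dr'\Big)\in\mathcal D,\qquad p^1:=-\kappa\int_r^1\varrho f\,dr'\in H^1(\Omega).$$

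By (2.4),

$$\|b^1-(c,0)\|_{L^\infty L^2}+\|\varrho^{-1}\nabla_\kappa p^1-(0,f)\|_{L^\infty L^2}\lesssim\|F\|_{L^1H^1}.$$

It follows that $\|b^1\|_{\mathcal N}\lesssim\|F\|_{L^1H^1}$. It also follows that the remainder

$$F^1:=F-\mathsf Mb^1-\varrho^{-1}\nabla_\kappa p^1$$

satisfies $\|F^1\|_{L^2(\Omega)}\lesssim\|F\|_{L^1H^1}$. By (3.2), $\mathcal S[\mathsf M]F=b^1+\mathcal S[\mathsf M]F^1$, and Proposition 4.2 bounds the last term. ∎

## 7. The case of a single interface

We now deduce Theorem 1.1 from Theorem 2.3.

### 7.1. Initial data

Foliate the channel by

$$\eta^0(x,r):=\frac{r\zeta^0}{r\zeta^0+(1-r)(1-\zeta^0)}.$$

Then $h^0:=\partial_r\eta^0>0$, and the interface is the leaf $r=\frac12$. Let $V^0:=v^0_\pm(x,\eta^0)$ for $\pm(r-\frac12)>0$, and put $m^0:=h^0V^0$.

The flux $w^0_\pm(x,\eta^0)-V^0\cdot\nabla\eta^0$ is continuous at $r=\frac12$ and vanishes at $r=0,1$. By incompressibility, its $r$-derivative is $-\operatorname{div}m^0$. Hence $\operatorname{div}\int_0^1m^0\,dr=0$, and the vertical velocity reconstructed in Lemma 3.1 is $w^0_\pm$.

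Let $\phi\in C_c^\infty((-1,1);[0,1])$ equal $1$ near $0$, and put $\phi_\varepsilon(r)=\phi((r-\frac12)/\varepsilon)$. Define

$$m^0_\varepsilon:=(1-\phi_\varepsilon)m^0+\phi_\varepsilon\frac{\int_0^1\phi_\varepsilon m^0\,dr}{\int_0^1\phi_\varepsilon\,dr},\qquad V_\varepsilon^0:=\frac{m_\varepsilon^0}{h^0}.$$

This field is smooth in $r$ and has the same vertical integral as $m^0$. For some $M,\sigma_0$ independent of $\varepsilon$,

$$(h^0,V^0_\varepsilon)\in\mathcal A(M,\sigma_0),\qquad\|V_\varepsilon^0-V^0\|_{\mathcal X^1_{\sigma_0}}\lesssim\varepsilon.\tag{7.1}$$

### 7.2. Density profiles

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $S(y)=y+(1-y)\chi(y)$ and

$$\frac1{\varrho_{\varepsilon,\delta}(r)}:=1+\Big(\frac1\delta-1\Big)S(y)\,\chi\Big(\frac y\delta\Big),\qquad y=\frac{r-1/2}\varepsilon.$$

This profile is smooth and nonincreasing. It equals $1$ for $r\le\frac12$ and $\delta$ for $r\ge\frac12+\varepsilon$.

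For $y\ge0$ we have $0\le yS'(y)\lesssim S(y)\le2y$, and $\chi'(y/\delta)$ vanishes for $y\ge\delta$. Hence

$$y\,\partial_y\big(1/\varrho_{\varepsilon,\delta}\big)\lesssim\Big(\frac1\delta-1\Big)S(y)\chi\Big(\frac y\delta\Big)+1=1/\varrho_{\varepsilon,\delta}.$$

Thus $\varrho_{\varepsilon,\delta}\in\mathcal R(\Lambda,\varepsilon_0)$ for all $\varepsilon\le\varepsilon_0$ and $\delta\in(0,1]$, with an absolute constant $\Lambda$.

Define the limiting coefficients $\mathbf c_0=(\alpha_0,k_0,\mu_0)$ by

$$\alpha_0(r)=\begin{cases}\delta_0,&r<\frac12,\\1,&r>\frac12,\end{cases}\qquad k_0(r,r')=\begin{cases}\delta_0,&r<\frac12<r',\\1,&\text{otherwise}.\end{cases}$$

By (2.2) and (2.4), the coefficients $\mathbf c$ associated with $(\varrho_{\varepsilon,\delta},\mu)$ satisfy

$$|\mathbf c-\mathbf c_0|\lesssim e:=\varepsilon+|\delta-\delta_0|+|\mu-\mu_0|.\tag{7.2}$$

### 7.3. Proof of Theorem 1.1

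*The smooth flows.* Theorem 2.3 gives solutions $(h_\varepsilon,V_\varepsilon,q_\varepsilon)$ with density $\varrho_{\varepsilon,\delta}$ and data $(h^0,V_\varepsilon^0)$. Their size and their interval of existence $[0,T]$ are independent of $\varepsilon,\delta,\mu$. They define smooth solutions of (1.1). Set $\zeta_\varepsilon=\eta_\varepsilon|_{r=1/2}$. The assertion about $\rho_\varepsilon$ follows from $h_\varepsilon\lesssim1$.

*The limit.* Take a sequence of parameters tending to $(0,\delta_0,\mu_0)$. By Theorem 2.3(ii), (7.1) and (7.2), the corresponding functions $(h_\varepsilon,V_\varepsilon,\partial_th_\varepsilon,\partial_tV_\varepsilon,q_\varepsilon)$ are Cauchy in $C([0,T];\mathcal X^1_\sigma)$. They are also bounded in $\mathcal X^\infty_\sigma$, so we can pass to the limit in each term of (2.1).

The limit $(h,V,q)$ is a solution of the same size, with coefficients $\mathbf c_0$ and data $(h^0,V^0)$. Passing to the limit in Theorem 2.3(ii) gives, for all admissible $\varepsilon,\delta,\mu$,

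$$\sup_{t\le T}\|(h_\varepsilon-h,V_\varepsilon-V,\partial_th_\varepsilon-\partial_th)\|_{\mathcal X^1_\sigma}\lesssim e.\tag{7.3}$$

Put $\zeta=\eta|_{r=1/2}$ and

$$\mathsf P_+=q+\int_r^1hE\,dr'\quad(r\ge\tfrac12),\qquad\mathsf P_-=\delta_0\mathsf P_+|_{r=1/2}+\int_r^{1/2}hE\,dr'\quad(r\le\tfrac12).$$

In each layer, (2.1) reads

$$DV+E\nabla\eta+\nabla\mathsf P_\pm=0,\qquad\partial_r\mathsf P_\pm=-hE.$$

So (3.5) holds with $\varrho=1$ on $(0,\frac12)$ and on $(\frac12,1)$. By Lemma 3.3, the limit is $C^1$ in time and smooth in space up to the boundary of each layer, uniformly in $(\delta_0,\mu_0)$.

The computation of Lemma 3.1 gives the interior equations in (1.2). The identity $w=D\eta$ at $r=\frac12\pm0$ is the kinematic condition, and $P_-=\delta_0P_+$ on the interface by definition. Thus we have a classical solution of (1.2).

*The rate.* By (7.3), $\|\eta_\varepsilon-\eta\|_{\mathcal X^\infty_\sigma}\lesssim e$, which bounds $\zeta_\varepsilon-\zeta$ in $C^1$. Changing variables, we have

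$$\|u_\varepsilon-u\|_{L^1(\Omega)}\lesssim\int_\Omega|u_\varepsilon(x,\eta_\varepsilon)-u(x,\eta)|\,dx\,dr+\int_\Omega|u(x,\eta)-u(x,\eta_\varepsilon)|\,dx\,dr.$$

The first integral is $O(e)$ by (7.3). In the second, the points $(x,\eta)$ and $(x,\eta_\varepsilon)$ lie on the same side of the interface unless $|r-\frac12|\lesssim e$. Since $u$ is bounded, and Lipschitz on each side, this integral is also $O(e)$. The same argument applies to the density.

*Identification.* Consider a solution of (1.2) that is real-analytic up to the boundary of each layer and agrees with ours at a time $t_0<T$. Transport the leaves $\eta(t_0,\cdot,r)$ by its velocity. For a short time they remain ordered analytic graphs, uniformly in $r$, by the analytic inverse function theorem.

Reading the computation above backwards, we obtain a solution of (2.1) with coefficients $\mathbf c_0$, in the sense of Definition 2.1. By Lemma 4.4, it is the limit of the same smooth flows on a short interval after $t_0$. Hence the two solutions agree on their common interval of existence. ∎

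**Remark 7.1.** The particular regularization plays no role in the error estimate. It holds for any smooth data satisfying (7.1), and any smooth profile in $\mathcal R(\Lambda,\varepsilon_0)$ that equals $1$ for $r<\frac12-\varepsilon$ and $\delta$ for $r>\frac12+\varepsilon$.

**Remark 7.2.** Let $\mu_0=0$, and suppose that $v^0_\pm$ do not depend on $z$. Then $E=g$, and the momentum equation in (2.1) becomes

$$DV+(1-\delta_0)g\nabla\zeta+\delta_0\nabla q=0\quad(r<\tfrac12),\qquad DV+\nabla q=0\quad(r>\tfrac12).$$

In each layer, $\partial_rV$ solves a homogeneous linear transport equation with zero datum. Thus $V=v_\pm(t,x)$ there. Integrating the continuity equation over each layer gives

$$\partial_t\zeta+\operatorname{div}(\zeta v_-)=0,\qquad\partial_t(1-\zeta)+\operatorname{div}\big((1-\zeta)v_+\big)=0.$$

These are the two-layer shallow-water equations with a rigid lid. Theorem 1.1 derives them from smooth Euler flows with error $O(\varepsilon+|\delta-\delta_0|+\mu)$.

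## Appendix A. Cauchy estimates

**Lemma A.1.** *Let $0<\sigma'<\sigma$. In each of the scales $\mathcal X^p_\sigma$, $Y_\sigma$ and $\mathcal N_\sigma$,*

$$\|\nabla f\|_{\sigma'}\le\frac{C_d}{\sigma-\sigma'}\|f\|_\sigma.$$

*Moreover, with constants depending also on $\sigma$ and $\sigma'$,*

$$\|f\|_{Y_{\sigma'}}\lesssim\|f\|_{\mathcal X^\infty_\sigma}\lesssim\|f\|_{Y_\sigma},\qquad\|f\|_{\mathcal N_{\sigma'}}\lesssim\|f\|_{\mathcal X^1_\sigma},\qquad\|f\|_{\mathcal X^1_{\sigma'}}\lesssim\|f\|_{\mathcal N_\sigma}.$$

*Proof.* The first bound follows from translation invariance of the norms and Cauchy's formula

$$\partial_jf(x,r)=\frac1{2\pi i}\oint_{|\tau|=(\sigma-\sigma')/2}f(x+\tau e_j,r)\,\frac{d\tau}{\tau^2}.$$

Iterating it gives the upper bounds for the $Y_{\sigma'}$ and $\mathcal N_{\sigma'}$ norms. The bound for the $\mathcal X^\infty_\sigma$ norm is the Sobolev embedding. Finally, the mean value property gives

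$$\sup_{x\in\mathbb T^d_{\sigma'}}|f(x,r)|\lesssim\int_{|\beta|<\sigma}\|f(\cdot+i\beta,r)\|_{L^2(\mathbb T^d)}\,d\beta.$$

Integrating in $r$ proves the last bound. ∎

The next lemma is a standard weighted-norm argument from Cauchy–Kovalevskaya theory; compare [21].

**Lemma A.2.** *Let $\|\cdot\|_\sigma$ be the norm of $\mathcal X^\infty_\sigma$ or of $\mathcal N_\sigma$. Let $\sigma_*,T\le1$ and $\gamma\ge12C$. On the region $\{\sigma>0,\ 0\le t\le T,\ \sigma+\gamma t<\sigma_*\}$, suppose that $\|f(t)\|_\sigma$ is bounded and*

$$\|f(0)\|_\sigma\le a,\qquad\|\partial_tf(t)\|_{\sigma'}\le\frac{C\|f(t)\|_\sigma}{\sigma-\sigma'}+a\quad(\sigma'<\sigma).$$

*Then $\|f(t)\|_\sigma\le4a\,(\sigma_*-\sigma-\gamma t)^{-1/2}$ on this region.*

*Proof.* Put $\ell(\sigma,t)=\sigma_*-\sigma-\gamma t$ and $A=\sup\ell^{1/2}\|f(t)\|_\sigma<\infty$. Applying the hypothesis with the radii $\sigma$ and $\sigma+\ell/2$ gives

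$$\|\partial_tf(t)\|_\sigma\le2^{3/2}CA\,\ell^{-3/2}+a.$$

Integration in time yields

$$\|f(t)\|_\sigma\le2a+2^{5/2}C\gamma^{-1}A\,\ell^{-1/2}.$$

Hence $A\le2a+A/2$. ∎

## References

[1] M. Adim, R. Bianchini, V. Duchêne, *Relaxing the sharp density stratification and columnar motion assumptions in layered shallow water systems*, C. R. Math. Acad. Sci. Paris 362 (2024).

[2] H. Beirão da Veiga, A. Valli, *Existence of $C^\infty$ solutions of the Euler equations for nonhomogeneous fluids*, Comm. Partial Differential Equations 5 (1980).

[3] D. Benedetto, M. Pulvirenti, *From vortex layers to vortex sheets*, SIAM J. Appl. Math. 52 (1992).

[4] R. E. Caflisch, M. C. Lombardo, M. Sammartino, *Vortex layers of small thickness*, Comm. Pure Appl. Math. 73 (2020).

[5] R. M. Chen, S. Walsh, *Continuous dependence on the density for stratified steady water waves*, Arch. Ration. Mech. Anal. 219 (2016).

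[6] C. H. A. Cheng, D. Coutand, S. Shkoller, *On the limit as the density ratio tends to zero for two perfect incompressible fluids separated by a surface of discontinuity*, Comm. Partial Differential Equations 35 (2010).

[7] R. Danchin, *On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework*, J. Differential Equations 248 (2010).

[8] B. Desjardins, D. Lannes, J.-C. Saut, *Normal mode decomposition and dispersive and nonlinear mixing in stratified fluids*, Water Waves 3 (2021).

[9] D. G. Ebin, *Ill-posedness of the Rayleigh–Taylor and Helmholtz problems for incompressible fluids*, Comm. Partial Differential Equations 13 (1988).

[10] A. Enciso, A. J. Fernández, D. Meyer, *Desingularization of vortex sheets for the 2D Euler equations*, arXiv:2505.18655.

[11] A. Enciso, A. J. Fernández, D. Meyer, *Vortex-sheet desingularization for three-dimensional ideal fluids*, arXiv:2607.19233.

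[12] T. Fradin, *Well-posedness of the Euler equations in a stably stratified ocean in isopycnal coordinates*, preprint (2024).

[13] T. Fradin, *Numerical study of the sharp stratification limit towards bilayer models*, arXiv:2603.15287.

[14] G. James, *Internal travelling waves in the limit of a discontinuously stratified fluid*, Arch. Ration. Mech. Anal. 160 (2001).

[15] V. Kamotski, G. Lebeau, *On 2D Rayleigh–Taylor instabilities*, Asymptot. Anal. 42 (2005).

[16] T. Kano, T. Nishida, *Sur les ondes de surface de l'eau avec une justification mathématique des équations des ondes en eau peu profonde*, J. Math. Kyoto Univ. 19 (1979).

[17] D. Lannes, *A stability criterion for two-fluid interfaces and applications*, Arch. Ration. Mech. Anal. 208 (2013).

[18] T. Nishida, *A note on a theorem of Nirenberg*, J. Differential Geom. 12 (1977).

[19] F. Pusateri, *On the limit as the surface tension and density ratio tend to zero for the two-phase Euler equations*, J. Hyperbolic Differ. Equ. 8 (2011).

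[20] C. Sulem, P.-L. Sulem, *Finite time analyticity for the two- and three-dimensional Rayleigh–Taylor instability*, Trans. Amer. Math. Soc. 287 (1985).

[21] W. Walter, *An elementary proof of the Cauchy–Kowalevsky theorem*, Amer. Math. Monthly 92 (1985).
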